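\documentclass[reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cs}{\operatorname{cs}}
\newcommand{\Int}{\operatorname{int}}

\title{Every cork twist comes from complex curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every cork twist can be performed by exchanging the double branched covers of two topologically isotopic systems of holomorphic disks in the 4-ball. It follows that any two homeomorphic, closed, simply connected, smooth 4-manifolds are branched covers of $S^4$ along topologically isotopic surfaces. For arbitrary fundamental groups, the only obstruction to such a description is the Casson--Sullivan invariant.
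\end{abstract}

\maketitle

\section{Introduction}

Two smooth surfaces in a 4-manifold form an \emph{exotic pair} if they are ambiently isotopic in the topological category but not in the smooth one. Since the work of Finashin, Kreck, and Viro \cite{FKV}, a standard way to recognize such a pair has been to show that its branched covers are exotic 4-manifolds. This has succeeded for closed surfaces in $S^4$ \cite{FKV,LLP} and for holomorphic disks in $B^4$ \cite{Hay20,Hay21}. These arguments begin with 4-manifolds that were chosen for their symmetry, and so they seem to reach only very special smooth structures.

This paper shows that the passage from exotic surfaces to exotic 4-manifolds is universal. Every exotic pair of closed, simply connected 4-manifolds is lifted from an exotic pair of surfaces in $S^4$, and the two surfaces can be made to differ only in a collection of holomorphic disks.

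\subsection{Corks as branched covers.}
Homeomorphic, closed, simply connected 4-manifolds differ by a \emph{cork twist}, in which a compact contractible submanifold is cut out and reglued \cite{CFHS,Mat}. Hayden \cite{Hay21} discovered that the twists on the Mazur cork, the positron cork, and an infinite family of relatives exchange the double branched covers of two slice disks. For the positron cork, he showed that these disks are holomorphic and topologically isotopic. We prove that the same mechanism operates inside every cork. Write $\Sigma(S)$ for the double cover of $B^4$ branched along $S$.

\begin{mainthm}\label{thm:cork}
Let $C_0$ and $C_1$ be compact, contractible, smooth 4-manifolds with the same boundary. There are surfaces $S_0,S_1\subset B^4$ bounded by the same transverse link, and an embedding $\Sigma(S_0)\subset \Int C_0$, with the following properties.
\begin{enumerate}
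\item[(i)] Each $S_i$ is a union of disjoint symplectic disks, and is smoothly isotopic to the intersection of $B^4$ with a smooth algebraic curve in $\cc^2$.
\item[(ii)] The surfaces $S_0$ and $S_1$ are topologically isotopic rel boundary.
\item[(iii)] Replacing $\Sigma(S_0)$ by $\Sigma(S_1)$ turns $C_0$ into $C_1$, up to diffeomorphism rel boundary.
\end{enumerate}
\end{mainthm}

If the twist is nontrivial, then (iii) prevents $S_0$ and $S_1$ from being smoothly isotopic rel boundary. Thus every cork produces exotic complex curves, and the curves recover the twist.

\subsection{Closed surfaces in the 4-sphere.}
A branched cover is \emph{simple} if the monodromy of each meridian is a transposition. Iori and Piergallini \cite{IP} proved that every closed oriented 4-manifold is a simple 5-fold cover of $S^4$ branched along an embedded surface. Likewise, every Stein domain of real dimension four is a cover of $B^4$ branched along a complex curve \cite{LP}. These theorems treat one manifold at a time, and they give no relation between the branch surfaces of homeomorphic manifolds. We obtain the strongest relation one could ask for.

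\begin{mainthm}\label{thm:closed}
Let $X_0$ and $X_1$ be homeomorphic, closed, simply connected, smooth 4-manifolds. There are topologically isotopic smooth surfaces $F_0,F_1\subset S^4$ such that $F_i$ has exactly one connected simple 5-fold branched cover, and this cover is $X_i$. The surfaces agree outside a 4-ball, which they meet in disk systems satisfying {\rm(i)} and {\rm(ii)} of Theorem~\ref{thm:cork}.
\end{mainthm}

In particular, if $X_0$ and $X_1$ are not diffeomorphic, then neither are the pairs $(S^4,F_0)$ and $(S^4,F_1)$. Individual exotic surfaces in $S^4$ are now known in many forms \cite{FKV,LLP,Miy}, and a smoothly knotted 2-sphere with infinite cyclic group has recently been announced \cite{OAI}. Theorem~\ref{thm:closed} is independent of these examples. It says that exotic knotting in $S^4$ accounts for \emph{all} exotic smooth structures on closed, simply connected 4-manifolds, homotopy spheres included.

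Without simple connectivity there is one obstruction. The \emph{Casson--Sullivan invariant} $\cs(f)\in H^3(X_0;\zz/2)$ of a homeomorphism $f\colon X_0\to X_1$ vanishes exactly when the smooth structures on the two ends of the mapping cylinder extend over it \cite{KS,Gal}.

\begin{mainthm}\label{thm:general}
For closed, connected, oriented, smooth 4-manifolds $X_0$ and $X_1$, the following are equivalent.
\begin{enumerate}
\item[(a)] There is a homeomorphism $f\colon X_0\to X_1$ with $\cs(f)=0$.
\item[(b)] There are simple 5-fold covers $X_i\to S^4$, branched along smooth surfaces $F_i$, and a topological ambient isotopy that carries $F_0$ to $F_1$ and one monodromy to the other.
\end{enumerate}
\end{mainthm}

No hypothesis is placed on the fundamental group; it need not be good in the sense of Freedman. When $H_1(X_0;\zz/2)=0$, condition (a) just says that $X_0$ and $X_1$ are homeomorphic.

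We point out two limits of these results. The surfaces in Theorem~\ref{thm:cork} may have many components, and we do not know whether a single disk suffices, as it does in Hayden's examples. The closed surfaces may be disconnected and nonorientable.

\subsection{The construction.}
Following \cite{Hay20,Hay21}, we obtain $S_0$ and $S_1$ from two ways of cutting positive bands on one transverse link. We begin with the trivial example $\sigma\sigma^{-1}\sigma$ and clasp its bands together until their lifts reproduce the spheres in the middle level of an h-cobordism. Each clasp lifts to two double points, whose loops need not behave symmetrically in the given cork. The main new device is to thread each clasp through a stack of parallel disks. Upstairs, the stack joins the two loops by a surface of arbitrarily large genus, and such a surface can always be embedded.

We then repeat the process to kill the new loops, in the manner of Casson \cite{Cas}. (Stein and symmetric versions of Casson handles appear in work of Gompf \cite{Gom98,Gom21}.) In the limit both knot groups are infinite cyclic, and the surgery argument of Conway and Powell \cite{CP} gives a topological isotopy supported in a finite stage. For Theorem~\ref{thm:general}, we combine stacks with Quinn's controlled h-cobordism theorem \cite{Qui} and with the description, due to DeMichelis and Freedman \cite{DF}, of the nontrivial part of an h-cobordism by slice disk exteriors.

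\smallskip
\emph{Organization.} In \S\ref{sec:middle}, we find immersed disks and embedded surfaces in the middle level of a cork. In \S\ref{sec:bands}, we realize their neighborhoods as double branched covers. Theorem~\ref{thm:cork} is proved in \S\ref{sec:curves}, and Theorems~\ref{thm:closed} and~\ref{thm:general} in \S\ref{sec:closed}.

\smallskip
\emph{Conventions.} All 4-manifolds are oriented, and homeomorphisms and embeddings between them preserve orientation. Surfaces in $B^4$ are oriented and properly embedded. The \emph{standard transverse unlink} is the closure of a trivial braid. Normal Euler numbers of surfaces with framed boundary are taken relative to the framing.

\section{From corks to immersed disks}\label{sec:middle}

\subsection{The middle level.}
Fix $C_0$ and $C_1$ as in Theorem~\ref{thm:cork}. Their union is a homotopy 4-sphere, so it bounds a contractible 5-manifold \cite{KM}. View the latter as an h-cobordism rel boundary, and give it a handle decomposition with only 2- and 3-handles \cite[\S9.2]{GS}. The middle level $Y$ contains two systems
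\[
A=A_1\cup\dots\cup A_n,\qquad B=B_1\cup\dots\cup B_n,
\]
each consisting of disjoint framed spheres, with $A_i\cdot B_j=\delta_{ij}$. Surgery on $A$ yields $C_0$, and surgery on $B$ yields $C_1$. We may take $n\geq1$. The manifold $Y$ is simply connected and spin, its boundary is a homology sphere, and the spheres form a basis of $H_2(Y)$.

We use two standard ways to simplify the fundamental group of a surface complement. A finger move imposes the relation that two chosen meridians commute \cite{Cas}. A tube attached to an embedded surface imposes the relation that a chosen meridian commutes with a chosen element \cite{Boy}.

Both $Y\setminus A$ and $Y\setminus B$ are simply connected. Hence $\pi_1(Y\setminus(A\cup B))$ is generated by finitely many meridians of $A$, and also by finitely many meridians of $B$. This group is perfect, because the intersection form is unimodular. After finitely many finger moves between $A$ and $B$ it is abelian, so we may assume that it is trivial. Further finger moves keep it trivial.

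\subsection{Enlarging a submanifold.}

\begin{defn}
A compact, connected, codimension-zero submanifold $M\subset\Int Y$ is \emph{admissible} if $H_1(M)$ is free abelian, $H_2(M)\to H_2(Y)$ is an isomorphism, and $Y\setminus M$ is simply connected. A framed knot in the boundary of a spin 4-manifold is \emph{even} if the spin structure extends over a 2-handle attached along it.
\end{defn}

\begin{lem}\label{lem:enlarge}
Let $M$ be admissible and put $N=Y\setminus\Int M$. Let $J_1,\dots,J_r\subset\partial M$ be disjoint, oriented, framed links with even components, whose homology classes form part of a basis of $H_1(M)$.
\begin{enumerate}
\item[(a)] If the $J_i$ are knots, they bound generically immersed disks $\Delta_i\subset N$ of normal Euler number zero such that $M\cup\bigcup\nu\Delta_i$ is admissible and
\begin{equation}\label{eq:balanced}
\begin{gathered}
\text{for each $i\le j$, the numbers of positive and of negative double}\\[-2pt]
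\text{points between $\Delta_i$ and $\Delta_j$ are equal and even.}
\end{gathered}
\end{equation}
\item[(b)] For all large $g$, the $J_i$ bound disjoint, connected, embedded surfaces $G_i\subset N$ of genus $g$ and normal Euler number zero such that $M\cup\bigcup\nu G_i$ is admissible.
\end{enumerate}
\end{lem}

\begin{proof}
Choose classes $d_i\in H_2(N,\partial M)$ with boundary $J_i$. The framings define their self-intersection numbers. These are even, since attaching 2-handles to $N$ along the $J_i$ gives a spin manifold.

Choose $\phi_j\in H^1(M)$ with $\phi_j(J_i)=\delta_{ij}$, and let $T_j\subset\partial M$ be a closed surface dual to $\phi_j|_{\partial M}$. With suitable orientations, $T_j\cdot d_i=\delta_{ij}$ and $T_i\cdot T_j=0$ in $N$. Adding $T_j$ to $d_i$ changes $d_i\cdot d_j$ by $1$ if $i\neq j$, and by $2$ if $i=j$. We may therefore assume that $d_i\cdot d_j=0$ for all $i$ and $j$.

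Let $M'$ be the union of $M$ with a neighborhood of disks or surfaces as in (a) or (b). The group $H_1(M',M)$ is free, and $H_2(M',M)\cong\zz^r$ maps injectively onto a summand of $H_1(M)$. So $H_1(M')$ is free and $H_2(M')\cong H_2(Y)$. In the exact sequence
\[
H_2(Y)\longrightarrow H^2(M')\longrightarrow H_1(Y\setminus M')\longrightarrow 0,
\]
the first map is the adjoint of the unimodular intersection form. Thus $H_1(Y\setminus M')=0$, and $M'$ is admissible as soon as $\pi_1(Y\setminus M')$ is abelian. Since $N$ is simply connected, this group is generated by finitely many meridians of the disks or surfaces.

For (a), use the Hurewicz theorem to represent $d_i$ by an immersed disk. Its normal Euler number is even, and local kinks make it zero. Now the double points between any two disks, or of any one disk, cancel algebraically. Finger moves make $\pi_1(Y\setminus M')$ abelian, and further finger moves give \eqref{eq:balanced}.

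For (b), represent the $d_i$ by connected embedded surfaces. Since $d_i\cdot d_j=0$, tubing makes them disjoint, and their normal Euler numbers vanish. Add tubes to make $\pi_1(Y\setminus M')$ abelian, and then trivial tubes to reach genus $g$.
\end{proof}

\section{Bands, clasps, and branched covers}\label{sec:bands}

\subsection{Positive bands.}
Let $L\subset S^3$ be a transverse link, and let $\lambda$ be a Legendrian arc that meets $L$ exactly at its endpoints. In a standard neighborhood of $\lambda$, the link consists of two adjacent strands of a braid, and $\lambda$ is a segment joining them in a page. Inserting a positive crossing there produces a transverse link $L(\lambda)$. This is an oriented band move, whose framing is determined by the contact framing of $\lambda$. We call the band \emph{positive}. The construction is natural under contact isotopy.

The first assertion below is \cite[Lemma~3.2]{Hay20}. The second follows from it by the theorems of Boileau--Orevkov \cite{BO} and Rudolph \cite{Rud}.

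\begin{thm}\label{thm:positive}
A surface in $B^4$ built by births of split standard transverse unlinks, transverse isotopies, and positive bands is isotopic rel boundary to a symplectic surface. It is also smoothly isotopic to the intersection of $B^4$ with a smooth algebraic curve.
\end{thm}

Attaching a band along $\lambda$ to a surface $F$ adds a 2-handle to $\Sigma(F)$ along the framed knot $\tilde\lambda$ that covers $\lambda$. Each $\Sigma(F)$ has a preferred spin structure. Indeed, $F$ is the transverse zero set of a map $\phi\colon B^4\to\cc$ compatible with its orientation, and $\Sigma(F)=\{u^2=\phi\}\subset B^4\times\cc$ has a framed normal bundle. These spin structures are compatible with restriction to smaller balls. In particular, $\tilde\lambda$ is even.

\subsection{Clasps and stacks.}
Let $F\subset B^4$ have transverse boundary $L$, and let $\lambda_1,\dots,\lambda_r$ be disjoint Legendrian arcs as above.

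Given a path from $\lambda_j$ to $\lambda_i$, possibly with $i=j$, approximate it by a Legendrian arc. Push a thin finger of $\lambda_j$ along it, and hook the finger once around $\lambda_i$. We call this a \emph{clasp}. In a local Lagrangian projection it is a Reidemeister II move followed by one crossing change, which is made by varying the height of the fingertip. It is thus a homotopy through Legendrian immersions, and it preserves contact framings. Either sign of crossing change can be obtained, by choosing the side from which the path arrives at $\lambda_i$. If $i\ne j$, then $\lambda_j$ itself moves by a Legendrian isotopy. We will need no control over the twisting of the finger.

A \emph{double clasp} is a pair of clasps of opposite signs along parallel paths. We always make double clasps in the following way. First introduce a standard transverse unlink, with two components per clasp, in a Darboux ball disjoint from $L$ and the arcs. Route each path once through the spanning disks of its own two components, with opposite signs. Do this so that the two paths of each double clasp are parallel when the unlink is ignored. Make the clasps, and call the resulting arcs $\lambda_i^*$. Finally, choose $g\ge0$ and replace each component of the unlink by $g+1$ nearby parallel copies, so that we still have a standard transverse unlink.

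Smoothly, each finger is now encircled by $2g+2$ parallel circles, half of them oriented each way. We call these circles a \emph{stack}. The arcs $\lambda_i^*$ do not depend on $g$. Let $F^*$ be obtained from $F$ by adding trivial disks bounded by the stacks and then attaching positive bands along the $\lambda_i^*$.

\begin{lem}\label{lem:cover}
There is a decomposition $\Sigma(F^*)=Z\cup\bigcup_s (G_s\times D^2)$, with $s$ running over the stacks, such that the following hold.
\begin{enumerate}
\item[(1)] $Z$ is a regular neighborhood of the union of $\Sigma(F)$ with immersed disks of normal Euler number zero bounded by the $\tilde\lambda_i$. Each double clasp between $\lambda_i$ and $\lambda_j$ contributes two positive and two negative double points between the corresponding disks, and there are no others.
\item[(2)] $G_s$ has genus $g$ and two boundary components. It is attached along even framed knots $\gamma_s',\gamma_s''\subset\partial Z$, and these knots together form a basis of $H_1(Z,\Sigma(F))$.
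\item[(3)] The manifold $Z$, its spin structure, and these framed knots are independent of $g$.
\end{enumerate}
\end{lem}

\begin{proof}
Removing a neighborhood of the disks of a stack from $B^4$ amounts to adding a 1-handle. Doing so for all stacks gives a 1-handlebody $H$. We recover $B^4$ by attaching a 2-handle along a loop $\gamma_s$ around each stack, and the disks of the stack are $2g+2$ cocores of this handle. The preimage of the handle is $G_s\times D^2$, where $G_s$ is the double cover of a disk branched at $2g+2$ points. It is attached along the two lifts $\gamma_s',\gamma_s''$ of $\gamma_s$.

Let $Z$ be the preimage of $H$. Since each $\gamma_s$ has linking number zero with $F^*$, we obtain $Z$ from $\Sigma(F)$ by adding two 1-handles per stack and then 2-handles along the lifts of the $\lambda_i^*$. Each clasp lifts to two clasps, and each lifted finger runs over its own 1-handle. This is the usual handle description of a neighborhood of immersed disks \cite[\S6.1]{GS}. The disks are the traces of the lifted homotopies from $\lambda_i$ to $\lambda_i^*$, capped with the cores of the 2-handles. Their normal Euler numbers vanish because the homotopies preserve framings. A ball containing a double clasp lifts, when stacks are ignored, to two balls, each containing two clasps of opposite signs. This proves (1) and the claim about $H_1(Z,\Sigma(F))$.

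Let $F^\circ$ be $F^*$ without the disks of the stacks. A defining function for $F^*$ is the product of one for $F^\circ$ and one for those disks. On $H$, the second factor is a map to $\cc\setminus\{0\}$ of degree zero on every $\gamma_s$, so it is nullhomotopic. Hence $Z$ inherits the same spin structure from $\Sigma(F^*)$ as from $\Sigma(F^\circ)$, which proves (3). Since $\Sigma(F^\circ)$ is $Z$ with 2-handles attached along the $\gamma_s'$ and $\gamma_s''$, these knots are even.
\end{proof}

\begin{prop}\label{prop:realize}
Suppose that $\Sigma(F)$ is embedded in $\Int Y$, preserving spin structures, and that the $\tilde\lambda_i$ generate $H_1(\Sigma(F))$. Suppose also that the $\tilde\lambda_i$ bound immersed disks $\Delta_i$ in the complement, of normal Euler number zero and satisfying \eqref{eq:balanced}, such that $\Sigma(F)\cup\bigcup\nu\Delta_i$ is admissible.

Then, for suitable double clasps and suitable $g$, the embedding extends to a spin-preserving embedding of $\Sigma(F^*)$ with admissible image that takes the disks of Lemma~\ref{lem:cover} to the $\Delta_i$. The rank of $H_1(\Sigma(F^*))$ is the total number of circles in the stacks.
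\end{prop}

\begin{proof}
Make one double clasp between $\lambda_i$ and $\lambda_j$ for every four double points between $\Delta_i$ and $\Delta_j$. A neighborhood of immersed disks is determined by its framed attaching link, the normal Euler numbers, and the numbers of double points of each sign between each pair. So the embedding extends to a diffeomorphism from $Z$ onto $\Sigma(F)\cup\bigcup\nu\Delta_i$.

The two spin structures on $Z$ differ by a class in $H^1(Z,\Sigma(F);\zz/2)$, which has one coordinate for each double point. Consider the Dehn twist of a disk about a small circle surrounding one preimage of a double point. Its product with the identity on the normal fibers is a diffeomorphism of $Z$. Across the twisting annulus its derivative traces the generator of $\pi_1SO(4)$, so it changes the corresponding coordinate and no other. After composing with such twists, the embedding of $Z$ preserves spin structures.

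By hypothesis and Lemma~\ref{lem:cover}, the knots $\gamma_s',\gamma_s''$ form a basis of $H_1(Z)$. Apply Lemma~\ref{lem:enlarge}(b) to the links $\gamma_s'\cup\gamma_s''$, and take $g$ to be the resulting genus. This choice is legitimate by Lemma~\ref{lem:cover}(3). The embedding now extends over each $G_s\times D^2$, with admissible image. The remaining difference of spin structures lies in $\bigoplus H^1(G_s,\partial G_s;\zz/2)$. We remove it by changing the trivializations of the normal bundles by classes in $H^1(G_s,\partial G_s;\zz)$.

Finally, each stack contributes $2$ to the rank of $H_1(Z)$. Attaching $G_s$ imposes one relation and adds $2g+1$ generators, for a total of $2g+2$.
\end{proof}

\section{Exotic complex curves in the 4-ball}\label{sec:curves}

We construct surfaces $F_k$, $S_0^k$, $S_1^k$ in $B^4$, for each $k\geq1$, with a common transverse boundary. The cover $\Sigma(F_k)$ will lie in $Y$, and the other two covers will be obtained from it by surgery on $A$ and on $B$.

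\subsection{The first stage.}
Let $L_0$ be the closure of the $(n+1)$-strand braid $\sigma_1^{-1}\cdots\sigma_n^{-1}$. It bounds a disk made of $n+1$ disks and $n$ negative bands. Let $F_0$ be this disk, pushed into $B^4$. Let $a_i$ and $b_i$ be the Legendrian segments that join strands $i$ and $i+1$ just before and just after the letter $\sigma_i^{-1}$, and write $a=\bigcup a_i$ and $b=\bigcup b_i$. Both $L_0(a)$ and $L_0(b)$ are standard transverse unlinks with $n+1$ components.

Attaching all $2n$ bands to $F_0$ gives the usual Seifert surface of the word $\prod_i\sigma_i\sigma_i^{-1}\sigma_i$, pushed into $B^4$. It is a boundary sum of $n$ plumbings of two unknotted, untwisted annuli. Hence $\Sigma(F_0)=B^4$, and the knots $\tilde a_i,\tilde b_i$ form a split union of $n$ zero-framed Hopf links \cite{AK}.

Choose a positive point in each $A_i\cap B_i$, and a ball $O\subset Y$ that contains these points and meets $A\cup B$ in $n$ standard transverse pairs of disks. Identify $\Sigma(F_0)$ with $O$ so that $\tilde a_i=A_i\cap\partial O$ and $\tilde b_i=B_i\cap\partial O$. After finger moves between $A$ and $B$, the disks $A_i\setminus\Int O$ and $B_i\setminus\Int O$ satisfy the hypotheses of Proposition~\ref{prop:realize}. Every clasp joins $a$ to $b$, and we push all fingers out of $b$. We obtain arcs $b^*$, some stacks, and a surface $F_1=F_0^*$ with $A\cup B\subset\Sigma(F_1)\subset Y$.

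Together with the stacks, $L_0(a)$ forms a standard transverse unlink. So does $L_0(b^*)$, because $b^*$ is Legendrian isotopic to $b$ in the complement of $L_0$ and the stacks. Define $S_0^1$ by capping the first unlink with trivial disks and attaching the bands along $b^*$. Define $S_1^1$ by capping the second unlink and attaching the bands along $a$. Both surfaces have the same transverse boundary as $F_1$. Each is a union of disks, since its $n$ bands connect $n+1$ disks in a chain.

\begin{lem}\label{lem:surgery}
Rel boundary, $\Sigma(S_0^1)$ and $\Sigma(S_1^1)$ are obtained from $\Sigma(F_1)$ by surgery on $A$ and on $B$, respectively.
\end{lem}

\begin{proof}
Build $F_1$ by attaching the bands along $b^*$ first. After the isotopy that retracts the fingers, the surface built so far consists of the disks of the stacks and a boundary sum of $n$ unknotted, untwisted annuli. We pass from $F_1$ to $S_1^1$ by replacing each annulus with two trivial disks. Upstairs, this replaces $S^2\times D^2$ with $B^3\times S^1$.

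The sphere being surgered is the union of a standard disk bounded by $\tilde b_i$ in $O$, the trace of the isotopy, and the core of the 2-handle. By Proposition~\ref{prop:realize}, it is $B_i$. The argument for $A$ is the same, with no fingers to retract.
\end{proof}

\subsection{The later stages.}
We draw all arcs and stacks, disjointly, in one copy of $S^3$. Suppose that $F_k$ has been constructed, along with a spin-preserving embedding of $\Sigma(F_k)$ in $Y$ with admissible image. For each stack introduced at stage $k$, choose mutually parallel \emph{joining arcs} from its $2g+2$ circles to $L_0$, and make them Legendrian. All arcs and fingers are kept outside thin solid tori containing the stacks, except at the ends of the joining arcs.

Our surfaces are made of trivial disks and bands. The group of such a surface has a generator for each disk and a relation for each band. The relation depends only on the homotopy class of the core of the band in the complement of the boundaries of the disks. In particular, clasps do not affect the relations given by joining arcs.

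\begin{lem}\label{lem:stacks}
Suppose that bands have been attached along the joining arcs of every stack in a surface. Then its group is generated by meridians of the disks that do not belong to stacks. The relation given by any other band may be read with all stacks erased.
\end{lem}

\begin{proof}
The joining arcs of a stack are parallel, so their relations make the oriented meridians of all its circles equal. Half of the circles are oriented each way, so the loop $\gamma_s$ around the stack is trivial. Every arc passes only through whole stacks, and such passages therefore contribute nothing to its word. The relation of a joining arc now expresses a meridian of the stack in terms of the remaining generators.
\end{proof}

Attach bands to $F_k$ along the new joining arcs, without clasps. The only disk outside the stacks is $F_0$, so the resulting surface has cyclic group and simply connected double branched cover. Hence the lifts of the new joining arcs generate $H_1(\Sigma(F_k))$. By the rank count in Proposition~\ref{prop:realize}, they form a basis. They are even, so Lemma~\ref{lem:enlarge}(a) applies to them.

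Proposition~\ref{prop:realize} now gives $F_{k+1}=F_k^*$, with new stacks, and extends the embedding to $\Sigma(F_{k+1})$. This completes the induction.

The surface $F_{k+1}$ is the union of $F_k$ with a cobordism in a collar, made of births and positive bands. Attach the same cobordism to $S_i^k$ to define $S_i^{k+1}$. Each new band joins two different disks, so $S_i^{k+1}$ is again a union of disks. The union of the successive balls is $\rr^4$. It contains properly embedded surfaces $S_i^\infty=\bigcup_k S_i^k$, which agree outside the first ball.

\begin{prop}\label{prop:circle}
The complement of each $S_i^\infty$ in $\rr^4$ is homotopy equivalent to a circle.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:stacks}, the group of $S_0^\infty$ is generated by meridians of the $n+1$ components of $L_0(a)$, and we may read the relations of $b^*$ with the stacks erased. Each double clasp then lies in a ball that originally met $a$ and $b$ in one unknotted strand each. The complement of the strand of $a$ in this ball has group $\zz$, and the two clasps have opposite signs. So $b^*$ is homotopic to $b$ in the complement of $L_0\cup a$. The relations of $b$ identify all $n+1$ generators, so the group is cyclic. Linking number shows that it is infinite.

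For $S_1^\infty$, first retract the fingers of $b^*$ by an ambient isotopy in the complement of $L_0$ and the first-stage stacks. This drags fingers out of $a$ along the same paths, and the argument applies with $a$ and $b$ interchanged.

Each complement has the homotopy type of a 2-complex. It has $H_2=0$, because every $S_i^k$ is a union of disks. Thus the second boundary map of its universal cover, a map of free $\zz[t^{\pm1}]$-modules, is injective modulo $t-1$. A nonzero element of the kernel could be divided by $t-1$ indefinitely, so this map is injective. Hence the complement is aspherical.
\end{proof}

\subsection{Topological isotopy.}
The next lemma is a compactly supported form of the theorem of Conway and Powell \cite{CP}. We follow their proof.

\begin{lem}\label{lem:top}
Let $R_0,R_1\subset\rr^4$ be properly embedded, oriented, smooth surfaces that agree outside a ball and meet that ball in unions of disks. If both complements are homotopy equivalent to a circle, then a compactly supported homeomorphism of $\rr^4$ carries $R_0$ to $R_1$.
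\end{lem}

\begin{proof}
Let $E_i$ be the exterior of $R_i$, and let $K_i$ be its intersection with the ball. Identify the tubular neighborhoods of the two disk systems rel boundary. Then $\partial K_0=\partial K_1$ and $E_i=K_i\cup E'$ for a common piece $E'$. The spin structures inherited from $\rr^4$ agree on $\partial K_i\cup E'$, and so do the maps to $S^1$ given by linking number.

Since $H_2(K_i)=0$, the closed manifold $K_0\cup-K_1$ has signature zero. It therefore vanishes in $\Omega_4^{\mathrm{Spin}}(S^1)\cong\zz$. Gluing $E'\times I$ to a nullbordism gives a spin cobordism $V$ over $S^1$ from $E_0$ to $E_1$. It is a product along the boundary and outside a compact set, and all the modifications below preserve this property.

Surgery on finitely many circles makes $\pi_1(V)\to\zz$ an isomorphism. After handle trading, $V$ has finitely many handles, all of index 2 or 3. Its middle level is diffeomorphic to $E_i\,\#\,m(S^2\times S^2)$ for both $i$ and some $m$. Because $E_i$ is aspherical, $\pi_2$ of the middle level is a hyperbolic form of rank $2m$ over $\zz[\zz]$, in which the belt spheres and the attaching spheres each span a Lagrangian summand. This formation represents the obstruction in $L_5(\zz[\zz])$ to surgering $V$ to an h-cobordism \cite{Wall}.

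The group $L_5(\zz[\zz])\cong\zz$ is generated by the obstruction of the topological manifold $S^1\times E_8$. As in \cite{CP}, we kill the obstruction by summing $V$ along a circle with copies of $\pm S^1\times E_8$. Finitely many surgeries then make $V$ a topological h-cobordism with finitely many handles.

Since $\operatorname{Wh}(\zz)=0$, these handles cancel algebraically. The disk embedding theorem for the group $\zz$ \cite[Theorem~5.1A]{FQ}, which does not require a compact ambient manifold, supplies the finitely many Whitney disks needed to cancel them geometrically. We obtain a homeomorphism $E_0\to E_1$ that is the given identification on the boundary and outside a compact set. Extend it over the tubular neighborhoods.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cork}]
By Proposition~\ref{prop:circle} and Lemma~\ref{lem:top}, some compactly supported homeomorphism carries $S_0^\infty$ to $S_1^\infty$. Choose $k$ so that its support lies in the $k$th ball, and put $S_i=S_i^k$. The Alexander trick gives (ii).

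Both surfaces are unions of disks with the same transverse boundary. They were built from standard transverse unlinks and positive bands, so after isotopies rel boundary they satisfy (i), by Theorem~\ref{thm:positive}.

By Lemma~\ref{lem:surgery}, surgery on $A$ turns $\Sigma(F_k)\subset Y$ into $\Sigma(S_0)\subset C_0$, and surgery on $B$ turns it into $\Sigma(S_1)\subset C_1$. Neither surgery affects $Y\setminus\Int\Sigma(F_k)$, so (iii) holds.
\end{proof}

\section{Exotic surfaces in the 4-sphere}\label{sec:closed}

\subsection{Closing up.}
A simple branched cover of $S^3$ is \emph{ribbon fillable} if it extends to a simple cover of $B^4$ branched along a ribbon surface. We use the following relative form of the Iori--Piergallini theorem.

\begin{thm}[Piergallini--Zuddas {\cite[Theorem~1.2]{PZ}}]\label{thm:pz}
Let $N$ be a compact, connected, oriented 4-manifold with connected boundary. Every ribbon fillable simple 5-fold cover $\partial N\to S^3$ extends to a simple 5-fold cover $N\to B^4$ branched along an embedded surface.
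\end{thm}

\begin{lem}\label{lem:close}
Let $S_0,S_1\subset B^4$ be topologically isotopic rel their common nonempty boundary, and let $X_i=N\cup\Sigma(S_i)$ be closed, with $N$ connected. Then $X_0$ and $X_1$ satisfy condition {\rm(b)} of Theorem~\ref{thm:general}. The branch surfaces agree outside a ball, which they meet in $S_0$ and $S_1$, and the isotopy is supported in this ball.
\end{lem}

\begin{proof}
Give the meridians of $S_i$ the monodromy $(1\,2)$, and add three split trivial disks with monodromies $(2\,3)$, $(3\,4)$, and $(4\,5)$. This adds three balls to the cover by boundary sum, so the cover is still $\Sigma(S_i)$. The boundary cover is independent of $i$. It is ribbon fillable, as we see by replacing $S_i$ with a pushed-in Seifert surface. Extend it over $N$ by Theorem~\ref{thm:pz}, and shrink the ball so that it misses the three added disks. The isotopy from $S_0$ to $S_1$ sends meridians to meridians, so it respects the monodromy.
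\end{proof}

A surface may have several simple 5-fold covers. To prove Theorem~\ref{thm:closed}, we eliminate all but one.

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
By the cork theorem \cite{CFHS,Mat} and Theorem~\ref{thm:cork}, we have $X_i=N\cup\Sigma(S_i)$. Here $N$ is connected, since $\Sigma(S_0)$ has connected boundary. Let $F_0,F_1\subset S^4$ and the ball $O$ be given by Lemma~\ref{lem:close}.

Let $x$ be a meridian of $F_0$. Outside $O$, add a split unknotted sphere whose meridian $y$ has the same monodromy as $x$. The cover becomes $X_i\,\#\,(S^1\times S^3)$, and the knot group becomes $\pi=\pi_1(S^4\setminus F_0)*\langle y\rangle$. Let $\rho_0\colon\pi\to\mathfrak S_5$ be the monodromy, and let $K$ be its kernel. Let $\rho_1,\dots,\rho_r$ represent the other conjugacy classes of surjections $\pi\to\mathfrak S_5$ that send meridians to transpositions.

All the $\rho_j$ have the same sign character; call its kernel $\pi^+$. The surjections $\rho_j\colon\pi^+\to\mathfrak A_5$ have distinct kernels, because $\operatorname{Aut}(\mathfrak A_5)=\mathfrak S_5$ and $\mathfrak A_5$ has trivial centralizer in $\mathfrak S_5$. As $\mathfrak A_5$ is simple and nonabelian, their product $\pi^+\to\mathfrak A_5^{\,r+1}$ is onto. Hence $K$ maps onto the perfect group $\mathfrak A_5^{\,r}$, and so does $[K,K]$. We can therefore choose $w\in[K,K]$ with
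\[
\rho_j(wxw^{-1})\neq\rho_j(y)\qquad\text{for } j=1,\dots,r.
\]

Join the new sphere to $F_0$ by a tube along the arc obtained from the obvious short arc by inserting the loop $w$. The arc can be kept outside $O$, because $S_0$ is ribbon and so $\pi_1(\partial O\setminus\partial S_0)$ surjects onto $\pi_1(O\setminus S_0)$. The tube imposes the relation $y=wx^{\pm1}w^{-1}$. Only $\rho_0$ survives. A transitive group generated by transpositions is the full symmetric group, so the new surface has exactly one connected simple 5-fold cover.

Upstairs, the tube performs surgery on the circle formed by two lifts of its arc. For the short arc, the tube restores the original surface, so this circle generates $\pi_1(X_0\,\#\,(S^1\times S^3))\cong\zz$. Every lift of $w$ is a product of commutators, and hence is nullhomotopic. So our circle is also a generator. It is then isotopic to $S^1\times\{\mathrm{pt}\}$, and surgery on it with either framing gives $X_0$.

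Add the same sphere and tube to $F_1$. The topological isotopy, being supported in $O$, still applies. Its lift shows that the corresponding circle in $X_1\,\#\,(S^1\times S^3)$ is a generator too. So the second surface has a unique connected simple 5-fold cover as well, namely $X_1$.
\end{proof}

\subsection{Arbitrary fundamental groups.}
In place of the cork theorem we use the following result. It is what the proof of Quinn's controlled h-cobordism theorem establishes for a smooth cobordism, just before the final Whitney moves; see \cite[Theorem~2.1.1 and \S3]{Qui} and \cite[Chapter~7]{FQ}.

\begin{thm}[Quinn]\label{thm:quinn}
Let $X$ be a closed 4-manifold, and give $X\times I$ any smooth structure. It has a smooth handle decomposition with only 2- and 3-handles, with the following property. In the middle level, all intersections between the belt spheres $A_i$ and the attaching spheres $B_j$, except for one point in each $A_i\cap B_i$, are paired by disjoint, framed, topologically flat Whitney disks whose interiors miss the spheres.
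\end{thm}

The hypotheses of the controlled theorem are automatic here: with respect to the projection $X\times I\to X$, the cobordism is a $(\delta,1)$-connected $(\delta,h)$-cobordism for every $\delta>0$. A neighborhood of each Whitney disk contains a smooth Casson handle attached along the same framed circle; see \cite[Proposition~2.2.4]{Qui} and \cite[Theorem~5.2]{Gom05}.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Assume (b). Let $h\colon(S^4,F_0)\to(S^4,F_1)$ be the final homeomorphism of the isotopy. By uniqueness of normal bundles \cite[\S9.3]{FQ}, we may assume that $h$ is a smooth bundle map near $F_0$. It lifts to a homeomorphism $f\colon X_0\to X_1$ that is smooth near the preimage of $F_0$. The relative smoothing obstruction of $h$ lies in $H^3(S^4,\nu F_0;\zz/2)$, and it pulls back to that of $f$, since the covering is a local diffeomorphism away from $F_0$. So $\cs(f)$ is pulled back from $H^3(S^4;\zz/2)=0$.

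Now assume (a), and apply Theorem~\ref{thm:quinn} to a smoothing of the mapping cylinder of $f$. We may suppose that there is at least one pair of handles. We will verify the hypotheses of Lemma~\ref{lem:close}.

\smallskip
\emph{Step 1: two systems of disks.}
Each Casson handle has a topologically flat core disk \cite{Fre}, which by compactness lies in a finite subtower. Let $M$ be the union of these subtowers with a regular neighborhood of $A\cup B$, made connected by adding 1-handles. Let $M_0\subset X_0$ and $M_1\subset X_1$ be the results of surgery on $A$ and on $B$. Then $X_1$ is obtained from $X_0$ by replacing $M_0$ with $M_1$. Topological Whitney moves inside $M$ show that $M_0$ and $M_1$ are homeomorphic rel boundary.

Each tower has framed circles at its top, its \emph{tips}, such that attaching 2-handles along them turns the tower into a standard 2-handle. Attach these \emph{tip handles} to $M$ and $M_i$, obtaining $\widehat M$ and $\widehat M_i$. In $\widehat M$ the Whitney moves can be done smoothly. Afterwards, $\widehat M$ is a regular neighborhood of disjoint dual pairs of spheres together with some arcs. It follows that $\widehat M_0$ and $\widehat M_1$ are diffeomorphic rel boundary, and that they are 1-handlebodies.

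Cancel the 1-handles by attaching 2-handles along curves $\eta_j$ that miss the tip handles. Both $M_0$ and $M_1$ have now been enlarged to $B^4$ by attaching the same 2-handles. Let $S_i\subset B^4$ consist of two cocores of each $\eta_j$-handle and $2g+2$ cocores of each tip handle, with $g$ to be chosen. The homeomorphism $M_0\to M_1$ extends by the identity over the handles. By the Alexander trick, $S_0$ and $S_1$ are topologically isotopic rel boundary.

\smallskip
\emph{Step 2: embedding the cover.}
The attaching circles of these handles generate $H_1(M_i)$, and each has even linking number with $S_i$. So $\Sigma(S_i)$ consists of two copies $M_i$ and $M_i'$, joined by thickened surfaces. An annulus joins each $\eta_j$ to its copy $\eta_j'$, and a surface of genus $g$ joins each tip to its copy.

Embed $M_0$ in $X_0$ as given. The $\eta_j'$ are the standard circles of the 1-handlebody $\widehat M_0'$. Hence the union of $\widehat M_0'$ with the thickened annuli is just a collection of collars $\eta_j\times D^2\times I$ connected by 1-handles. Embed this union in a thin collar of $\partial M_0$ outside $M_0$, missing the next stage of the Casson handles.

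Each tip of $M_0$ bounds an immersed disk in that next stage. Resolving its double points gives an embedded surface. Its normal Euler number is zero, by the framing convention for Casson handles \cite[\S6.1]{GS}, and the surfaces for different tips are disjoint. The corresponding tip of $M_0'$ bounds the core of a tip handle in $\widehat M_0'$. Tube the surface to this core, compatibly with the required boundary orientations, and add trivial tubes until all the resulting surfaces have the same genus $g$. Their neighborhoods complete an embedding $\Sigma(S_0)\subset X_0$.

\smallskip
\emph{Step 3: the exchange.}
Replacing $\Sigma(S_0)$ by $\Sigma(S_1)$ replaces $M_0$ by $M_1$ and $M_0'$ by $M_1'$. The first replacement turns $X_0$ into $X_1$. The second takes place in $\widehat M_0'$, which is disjoint from $M_0$, and turns it into $\widehat M_1'$. These two manifolds are diffeomorphic rel boundary, so the second replacement has no effect. Thus $X_i=N\cup\Sigma(S_i)$ for a connected manifold $N$, and Lemma~\ref{lem:close} gives (b).
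\end{proof}

\begin{thebibliography}{CFHS96}
\small

\bibitem[AK80]{AK} S.~Akbulut and R.~Kirby, \emph{Branched covers of surfaces in 4-manifolds}, Math. Ann. 252 (1980), 111--131.

\bibitem[BO01]{BO} M.~Boileau and S.~Orevkov, \emph{Quasi-positivit\'e d'une courbe analytique dans une boule pseudo-convexe}, C. R. Acad. Sci. Paris S\'er. I 332 (2001), 825--830.

\bibitem[Boy88]{Boy} J.~Boyle, \emph{Classifying 1-handles attached to knotted surfaces}, Trans. Amer. Math. Soc. 306 (1988), 475--487.

\bibitem[Cas86]{Cas} A.~Casson, \emph{Three lectures on new infinite constructions in 4-dimensional manifolds}, in \`A la recherche de la topologie perdue, Birkh\"auser, 1986.

\bibitem[CP21]{CP} A.~Conway and M.~Powell, \emph{Characterisation of homotopy ribbon discs}, Adv. Math. 391 (2021), 107960.

\bibitem[CFHS96]{CFHS} C.~Curtis, M.~Freedman, W.-C.~Hsiang, and R.~Stong, \emph{A decomposition theorem for h-cobordant smooth simply-connected compact 4-manifolds}, Invent. Math. 123 (1996), 343--348.

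\bibitem[DF92]{DF} S.~DeMichelis and M.~Freedman, \emph{Uncountably many exotic $\rr^4$'s in standard 4-space}, J. Differential Geom. 35 (1992), 219--254.

\bibitem[FKV88]{FKV} S.~Finashin, M.~Kreck, and O.~Viro, \emph{Non-diffeomorphic but homeomorphic knottings of surfaces in the 4-sphere}, Lecture Notes in Math. 1346, Springer, 1988, 157--198.

\bibitem[Fre82]{Fre} M.~Freedman, \emph{The topology of four-dimensional manifolds}, J. Differential Geom. 17 (1982), 357--453.

\bibitem[FQ90]{FQ} M.~Freedman and F.~Quinn, \emph{Topology of 4-manifolds}, Princeton University Press, 1990.

\bibitem[Gal24]{Gal} D.~Galvin, \emph{The Casson--Sullivan invariant for homeomorphisms of 4-manifolds}, arXiv:2405.07928.

\bibitem[Gom98]{Gom98} R.~Gompf, \emph{Handlebody construction of Stein surfaces}, Ann. of Math. 148 (1998), 619--693.

\bibitem[Gom05]{Gom05} R.~Gompf, \emph{Stein surfaces as open subsets of $\cc^2$}, J. Symplectic Geom. 3 (2005), 565--587.

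\bibitem[Gom21]{Gom21} R.~Gompf, \emph{Topologically trivial proper 2-knots}, arXiv:2112.06051.

\bibitem[GS99]{GS} R.~Gompf and A.~Stipsicz, \emph{4-manifolds and Kirby calculus}, Amer. Math. Soc., 1999.

\bibitem[Hay20]{Hay20} K.~Hayden, \emph{Exotically knotted disks and complex curves}, arXiv:2003.13681.

\bibitem[Hay21]{Hay21} K.~Hayden, \emph{Corks, covers, and complex curves}, arXiv:2107.06856.

\bibitem[IP02]{IP} M.~Iori and R.~Piergallini, \emph{4-manifolds as covers of the 4-sphere branched over non-singular surfaces}, Geom. Topol. 6 (2002), 393--401.

\bibitem[KM63]{KM} M.~Kervaire and J.~Milnor, \emph{Groups of homotopy spheres I}, Ann. of Math. 77 (1963), 504--537.

\bibitem[KS77]{KS} R.~Kirby and L.~Siebenmann, \emph{Foundational essays on topological manifolds, smoothings, and triangulations}, Princeton University Press, 1977.

\bibitem[LLP23]{LLP} A.~Levine, T.~Lidman, and L.~Piccirillo, \emph{New constructions and invariants of closed exotic 4-manifolds}, arXiv:2307.08130.

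\bibitem[LP01]{LP} A.~Loi and R.~Piergallini, \emph{Compact Stein surfaces with boundary as branched covers of $B^4$}, Invent. Math. 143 (2001), 325--348.

\bibitem[Mat96]{Mat} R.~Matveyev, \emph{A decomposition of smooth simply-connected h-cobordant 4-manifolds}, J. Differential Geom. 44 (1996), 571--582.

\bibitem[Miy23]{Miy} J.~Miyazawa, \emph{A gauge theoretic invariant of embedded surfaces in 4-manifolds and exotic $P^2$-knots}, arXiv:2312.02041.

\bibitem[OAI26]{OAI} OpenAI, \emph{A smoothly knotted two-sphere with infinite cyclic knot group}, preprint, December 2026.

\bibitem[PZ19]{PZ} R.~Piergallini and D.~Zuddas, \emph{On branched covering representation of 4-manifolds}, J. London Math. Soc. 100 (2019), 1--16.

\bibitem[Qui82]{Qui} F.~Quinn, \emph{Ends of maps III: dimensions 4 and 5}, J. Differential Geom. 17 (1982), 503--521.

\bibitem[Rud83]{Rud} L.~Rudolph, \emph{Algebraic functions and closed braids}, Topology 22 (1983), 191--202.

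\bibitem[Wal99]{Wall} C.~T.~C.~Wall, \emph{Surgery on compact manifolds}, 2nd ed., Amer. Math. Soc., 1999.

\end{thebibliography}

\end{document}
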